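\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\mathbf e}
\newcommand{\w}{\omega}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\OFP}{(\Omega,\mathfrak{F},\PP)}
\newcommand{\ltop}{\lambda_{\mathrm{top}}}
\DeclareMathOperator{\spanned}{span}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[An elementary approach to exponential separation]{An elementary approach to generalized exponential separation for positive random semiflows}
\author{Claude}
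\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37H15, 37L55. Secondary: 37A30, 37C65}
\keywords{Random dynamical systems, focusing, principal Floquet subspaces, exponential separation of type II}

\begin{abstract}
This paper gives a short proof of the theorem of Kryspin, Mierczy\'nski, Novo and Obaya on exponential separation of type II for positive random linear semiflows. The state space is a separable Banach space ordered by a normal reproducing cone. Both invariant subspaces come from one nested-interval estimate, and the growth rates and the temperedness of the projections come from Kingman's theorem. Neither an Oseledets decomposition nor the Hilbert projective metric is used. The proof needs no compactness of the operators, no Lebesgue structure on the probability space, no separability of the dual, and no integrability of the focusing constant.
\end{abstract}
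\maketitle

\section{Introduction}\label{sec-intro}

The subject of this paper is the main abstract result of Kryspin et al.~\cite[Theorem~3.8]{KMNO}. It concerns a positive measurable linear skew-product semiflow over a Lebesgue space, with eventually compact operators and finite top Lyapunov exponent. Under an integrability and a focusing assumption, such a semiflow admits a generalized exponential separation of type~II: the state space splits invariantly into a line spanned by a positive vector and a hyperplane on which the growth is exponentially slower. Type~II means that the hyperplane may contain positive vectors, namely those annihilated by the semiflow, as happens for delay equations. Our purpose is to prove this theorem directly from the definitions.

\smallskip
Exponential separation goes back to Ruelle~\cite{Rue} and to Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{PoTe}. Its measurable version is due to Arnold et al.~\cite{AGD} for matrices and to Mierczy\'nski and Shen~\cite{MiSh} for ordered Banach spaces. Mierczy\'nski et al.~\cite{MNO} constructed the principal Floquet subspaces by means of the Hilbert projective metric and Birkhoff's contraction theorem~\cite{Bir}. They obtained the separation of type~II with the help of the dual semiflow, for which they assumed that the dual space is separable. The proof in~\cite{KMNO} starts from those Floquet subspaces, applies a semi-invertible Oseledets theorem, and uses the growth of volumes to show that the leading Oseledets subspace is a line.

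\smallskip
The closest direct argument known to us is the cocycle Perron--Frobenius theorem of Horan~\cite{Hor}. It already dispenses with compactness and with the Oseledets theorem, and it asks for contraction only on a set of positive measure. We share its plan of constructing an invariant vector and an invariant functional. That theorem is stated in discrete time, over an ergodic map, for operators which annihilate no positive vector, so it does not apply as it stands to our situation. Its tools are the projective metric, Birkhoff's theorem, estimates of the norm by that metric, and And\^o's decomposition lemma. Ligonni\`ere~\cite{Lig} avoids the projective metric for random operators on spaces of measures, by applying Doeblin's argument to auxiliary Markov operators.

\smallskip
None of these tools is needed here. We start from the observation that, of any two focused vectors, one is bounded by the focusing constant times the other. Hence each focusing step removes a fixed fraction of the gap in an inequality $a\,v\le u\le b\,v$. The idea is classical: it is the passage from a Harnack inequality to decay of oscillation (Moser~\cite{Mos}), and it gives a crude form of Hopf's inequality~\cite{Hopf}. H\'uska et al.~\cite{HPS} derived exponential separation for parabolic equations from Harnack inequalities. Our contribution is to show that this one estimate, used once in the past and once in the future of an orbit, suffices for the random theorem.

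\smallskip
Section~\ref{sec-prel} fixes the assumptions and definitions. Section~\ref{sec-dec} proves the estimate (Lemma~\ref{lm:key}) and deduces from it the invariant line and the invariant hyperplane, one orbit at a time. Section~\ref{sec-sep} computes the growth rates and concludes with the main result, Theorem~\ref{thm:main}. Temperedness is obtained there by noting that the forward and backward growth rates of the projections are nonnegative and opposite. The only results taken from the literature are the ergodic theorems of Poincar\'e, Birkhoff and Kingman, the uniform boundedness principle, and the existence of a monotone norm for a normal cone.

\section{Positive random semiflows and exponential separation}\label{sec-prel}

\subsection{Semiflows on ordered Banach spaces}
Let $\OFP$ be a complete probability space and $(\theta_t)_{t\in\R}$ a jointly measurable flow on it which preserves $\PP$. A set is \emph{invariant} if every $\theta_t$ maps it onto itself. The flow is assumed to be ergodic; the map $\theta_1$ need not be.

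\smallskip
Let $X$ be a separable real Banach space with $\dim X\ge2$, ordered by a closed convex cone $X^+$. We assume that $X^+$ is \emph{reproducing}, that is, $X=X^+-X^+$, and \emph{normal}, that is, $0\le u\le v$ implies $\n{u}\le k\,\n{v}$ for a fixed $k$.

\smallskip
Throughout, $\Phi=((U_\w(t)),(\theta_t))$ is a \emph{measurable linear skew-product semiflow}: the $U_\w(t)$, for $\w\in\Omega$ and $t\ge0$, are bounded linear operators on $X$, the map $(t,\w,u)\mapsto U_\w(t)\,u$ is measurable, and
\[
U_\w(0)=\mathrm{Id}_X,\qquad U_\w(t+s)=U_{\theta_s\w}(t)\,U_\w(s)\quad\text{for } t,s\ge0 .
\]

\subsection{Assumptions}
The following conditions are in force in the whole paper.
\begin{itemize}
\item[\textbf{(A1)}] (Integrability) The functions $\w\mapsto\sup_{0\le s\le1}\ln^+\n{U_\w(s)}$ and $\w\mapsto\sup_{0\le s\le1}\ln^+\n{U_{\theta_s\w}(1-s)}$ belong to $L_1\OFP$.
\item[\textbf{(A2)}] (Positivity) $U_\w(t)\,X^+\subset X^+$ for all $\w\in\Omega$ and $t\ge0$.
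\item[\textbf{(A3$'$)}] (Focusing) There are a unit vector $\be\in X^+$ and a measurable function $\varkappa\colon\Omega\to[1,\infty)$ such that, for all $\w\in\Omega$, we have $U_\w(1)\,\be\ne0$ and each $y\in U_\w(1)\,X^+$ satisfies
\begin{equation}\label{eq:focus}
\beta\,\be\le y\le\varkappa(\w)\,\beta\,\be\quad\text{for some }\beta\ge0 .
\end{equation}
\end{itemize}
In~\eqref{eq:focus}, $\beta=0$ if and only if $y=0$. Condition (A3) of~\cite{KMNO} consists of (A2), (A3$'$) and the requirement $\ln^+\ln\varkappa\in L_1\OFP$, which we do not impose.

\smallskip
The notions defined below do not change under an equivalent renorming. By normality (Schaefer~\cite[V.3.1]{Sch}) we may therefore assume, after rescaling $\be$, that the norm is \emph{monotone}, that is, $k=1$. All that we use from (A1) is the existence of a nonnegative $h\in L_1\OFP$ with
\begin{equation}\label{eq:h}
\ln\n{U_\w(s)}\le h(\w),\qquad \ln\n{U_{\theta_s\w}(1-s)}\le h(\w)\qquad\text{for }0\le s\le1,
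\end{equation}
and renorming only adds a constant to $h$. We put $\ln0=-\infty$. The \emph{top Lyapunov exponent} $\ltop\in[-\infty,\infty)$ is the $\PP$-a.e.\ limit of $t^{-1}\ln\n{U_\w(t)}$ as $t\to\infty$ (see Lemma~\ref{lm:rates}).

\smallskip
By (A2), (A3$'$) and induction, $U_\w(n)\,\be$ dominates a positive multiple of $\be$ for every $n\in\N$. Consequently,
\begin{equation}\label{eq:nonzero}
U_\w(t)\,\be\ne0\quad\text{for all }\w\in\Omega\text{ and }t\ge0 .
\end{equation}

\subsection{Floquet subspaces and separation of type II}
These are the notions of~\cite[Definitions~2.4 and~2.6]{KMNO}.

\begin{defi}\label{def:floquet}
Let $\widetilde\Omega$ be an invariant set of full measure and let $w\colon\widetilde\Omega\to X^+\setminus\{0\}$ be measurable. The lines $E_1(\w)=\spanned\{w(\w)\}$ form a family of \emph{generalized principal Floquet subspaces}, with exponent $\widetilde\lambda\in[-\infty,\infty)$, if for every $\w\in\widetilde\Omega$
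\begin{itemize}
\item[(i)] $U_\w(t)\,E_1(\w)=E_1(\theta_t\w)$ for $t>0$;
\item[(ii)] $\lim_{t\to\infty}t^{-1}\ln\n{U_\w(t)\,w(\w)}=\widetilde\lambda$;
\item[(iii)] $\limsup_{t\to\infty}t^{-1}\ln\n{U_\w(t)\,u}\le\widetilde\lambda$ for $u\in X^+$ with $U_\w(1)\,u\ne0$.
\end{itemize}
\end{defi}

\begin{defi}\label{def:sep}
A \emph{generalized exponential separation of type}~II consists of such a family and of closed subspaces $F_1(\w)$ with $X=E_1(\w)\oplus F_1(\w)$, $\w\in\widetilde\Omega$, such that
\begin{itemize}
\item[(i)] $F_1(\w)\cap X^+=\{u\in X^+:U_\w(1)\,u=0\}$;
\item[(ii)] $U_\w(t)\,F_1(\w)\subset F_1(\theta_t\w)$ for $t\ge0$, and the projections $P(\w)$ onto $F_1(\w)$ along $E_1(\w)$ are \emph{strongly measurable} (each map $\w\mapsto P(\w)\,u$ is measurable) and \emph{tempered} ($\lim_{t\to\pm\infty}t^{-1}\ln\n{P(\theta_t\w)}=0$ for $\PP$-a.e.\ $\w$);
\item[(iii)] for some $\widetilde\sigma\in(0,\infty]$ and all $\w\in\widetilde\Omega$,
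\[
\lim_{t\to\infty}\frac1t\ln\frac{\n{U_\w(t)|_{F_1(\w)}}}{\n{U_\w(t)\,w(\w)}}=-\widetilde\sigma .
\]
\end{itemize}
\end{defi}

\section{The invariant decomposition as a consequence of focusing}\label{sec-dec}

We use focusing only at times when $\varkappa$ is below a fixed level. Let $\Omega_0$ be the set of those $\w$ for which there are $M\ge1$ and real numbers $(t_k)_{k\in\Z}$ with
\begin{equation}\label{eq:good}
\varkappa(\theta_{t_k}\w)\le M,\qquad t_{k+1}\ge t_k+1,\qquad t_k=O(k)\ \text{ as }k\to+\infty .
\end{equation}

\begin{lema}\label{lm:good}
The set $\Omega_0$ is invariant and has full measure.
\end{lema}
\begin{proof}
Invariance follows by translating the times $t_k$. For $M\in\N$ let $G=\{\varkappa\le M\}$. By Poincar\'e's recurrence theorem, a.e.\ point of $G$ visits $G$ at infinitely many negative integer times. By Birkhoff's ergodic theorem, the frequency of visits to $G$ at positive integer times is a.e.\ the conditional expectation of $1_G$ with respect to the $\theta_1$-invariant sets. This is positive a.e.\ on $G$, as one sees by integrating it over its zero set. So the visiting times of a.e.\ point of $G$ satisfy~\eqref{eq:good}. The sets $G$ cover $\Omega$ as $M$ varies, and $\PP$ is complete.
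\end{proof}

Given $\w\in\Omega_0$, choose $M$ and $(t_k)$ as in~\eqref{eq:good}; the choice need not be measurable. For $s\le t$ write
\[
U(t,s)=U_{\theta_s\w}(t-s),\qquad \varepsilon(t,s)=\Bigl(\frac{M}{M+1}\Bigr)^{\nu(t,s)},
\]
where $\nu(t,s)$ is the number of intervals $[t_k,t_k+1]$ contained in $[s,t]$. By~\eqref{eq:good} there is $\gamma=\gamma(\w)>0$ such that
\begin{equation}\label{eq:eps}
\varepsilon(0,s)\to0\ \text{ as }s\to-\infty,\qquad \varepsilon(t,1)=O(e^{-\gamma t})\ \text{ as }t\to\infty .
\end{equation}

\begin{lema}\label{lm:key}
Let $\w\in\Omega_0$, $s\in\R$, $v\in X^+$ and $a\,v\le u\le b\,v$, where $a\le b$. Then there is $c\in[a,b]$ such that
\[
\n{U(t,s)(u-c\,v)}\le2\,(b-a)\,\varepsilon(t,s)\,\n{U(t,s)\,v}\quad\text{for all }t\ge s .
\]
\end{lema}
\begin{proof}
Put $u(t)=U(t,s)\,u$ and $v(t)=U(t,s)\,v$. Call an interval $[a',b']$ \emph{valid at time $t$} if $a'v(t)\le u(t)\le b'v(t)$. By (A2), a valid interval remains valid at all later times.

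Suppose that $[a',b']$ is valid at time $t_k\ge s$, and let $\tau=t_k+1$. The vectors
\[
y=u(\tau)-a'v(\tau),\qquad z=b'v(\tau)-u(\tau)
\]
lie in $U(\tau,t_k)\,X^+$. Let $\beta_y$ and $\beta_z$ be their constants in~\eqref{eq:focus}. If $\beta_z\le\beta_y$, then $z\le M\beta_z\,\be\le My$, and hence
\[
(b'-a')\,v(\tau)=y+z\le(M+1)\,y .
\]
This says that at time $\tau$ we may raise $a'$ by $(b'-a')/(M+1)$. If $\beta_y\le\beta_z$, we may likewise lower $b'$ by that amount. In either case a subinterval of relative length $M/(M+1)$ is valid at time $\tau$.

Starting from $[a,b]$ and repeating this at each $t_k\ge s$, we obtain nested closed intervals. Let $c$ be their common point. At time $t$ one of them, say $[a',b']$, is valid and has length $(b-a)\,\varepsilon(t,s)$. Since the norm is monotone,
\[
\n{u(t)-c\,v(t)}\le\n{u(t)-a'v(t)}+(c-a')\,\n{v(t)}\le2\,(b'-a')\,\n{v(t)} . \qedhere
\]
\end{proof}

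Applied in the past, the lemma gives the invariant line.

\begin{prop}\label{prop:w}
There is a measurable map $w\colon\Omega_0\to X^+$ with $\n{w(\w)}=1$ such that, for all $\w\in\Omega_0$ and $t\ge0$,
\begin{equation}\label{eq:w}
U_\w(t)\,w(\w)=\rho_t(\w)\,w(\theta_t\w),\quad\text{where }\ \rho_t(\w):=\n{U_\w(t)\,w(\w)}>0 .
\end{equation}
In particular, $\rho_{t+s}(\w)=\rho_t(\theta_s\w)\,\rho_s(\w)$.
\end{prop}
\begin{proof}
Write $[y]=y/\n{y}$ for $y\ne0$, and recall that $\n{[y]-[z]}\le2\n{y-z}/\n{z}$. Fix $\w\in\Omega_0$. For $s\le-1$ let $D_s$ be the set of unit vectors of $U(0,s)\,X^+$. These sets decrease as $s\to-\infty$, and $[U(0,s)\,\be]\in D_s$ by~\eqref{eq:nonzero}.

Let $s=t_k+1\le0$. By~\eqref{eq:focus}, each element of $D_{t_k}$ has the form $[U(0,s)\,u]$ with $\be\le u\le M\be$. Lemma~\ref{lm:key} with $v=\be$ provides $c\ge1$ for which
\[
\bigl\lVert[U(0,s)\,u]-[U(0,s)\,\be]\bigr\rVert\le\frac{2\,\n{U(0,s)(u-c\,\be)}}{c\,\n{U(0,s)\,\be}}\le4M\varepsilon(0,s).
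\]
Thus $\diam D_{t_k}\to0$ as $k\to-\infty$, and the limit
\[
w(\w):=\lim_{s\to-\infty}[U(0,s)\,\be]
\]
exists. It is a unit vector of $X^+$, and it is measurable in $\w$ as a limit along the integers.

By~\eqref{eq:focus} and the monotonicity of the norm, every element of $D_{-1}$ dominates $\be/\varkappa(\theta_{-1}\w)$. As the cone is closed, so does $w(\w)$, and $\rho_t(\w)>0$ by~\eqref{eq:nonzero}. Finally, the continuity of $U_\w(t)$ gives $[U_\w(t)\,w(\w)]=\lim_{s\to-\infty}[U(t,s)\,\be]=w(\theta_t\w)$.
\end{proof}

Applied in the future, the same lemma gives the invariant hyperplane.

\begin{prop}\label{prop:l}
For each $\w\in\Omega_0$ there is a bounded linear functional $\ell_\w$ on $X$, nonnegative on $X^+$, such that
\begin{equation}\label{eq:l}
|\ell_\w(u)|=\lim_{t\to\infty}\frac{\n{U_\w(t)\,u}}{\rho_t(\w)}\quad\text{for all }u\in X .
\end{equation}
In particular, $\ell_\w(w(\w))=1$. Moreover,
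\begin{itemize}
\item[\rm(i)] for $u\in X^+$, $\ell_\w(u)=0$ if and only if $U_\w(1)\,u=0$;
\item[\rm(ii)] there is $C=C(\w)$ such that, for all $n\in\N$,
\[
\n{U_\w(n)}\le C\rho_n(\w),\qquad\n{U_\w(n)|_{\ker\ell_\w}}\le Ce^{-\gamma n}\rho_n(\w);
\]
\item[\rm(iii)] $\w\mapsto\ell_\w(u)$ is measurable for each $u\in X$, and $\ell_{\theta_s\w}\circ U_\w(s)=\rho_s(\w)\,\ell_\w$ for $s\ge0$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $\w\in\Omega_0$ and abbreviate $w=w(\w)$, $\varkappa=\varkappa(\w)$, $\rho_t=\rho_t(\w)$. Let $u\in X^+$, and let $\beta\ge0$ and $\beta'>0$ be the constants in~\eqref{eq:focus} of $U_\w(1)\,u$ and $U_\w(1)\,w$. Then
\[
\frac{\beta}{\varkappa\beta'}\,U_\w(1)\,w\le U_\w(1)\,u\le\frac{\varkappa\beta}{\beta'}\,U_\w(1)\,w .
\]
Lemma~\ref{lm:key} with $s=1$, together with~\eqref{eq:eps}, gives a number $c\ge0$, which vanishes exactly when $\beta=0$, such that
\begin{equation}\label{eq:c}
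\n{U_\w(t)(u-c\,w)}=O(e^{-\gamma t}\rho_t)\quad\text{as }t\to\infty .
\end{equation}
Since $X=X^+-X^+$, every $u\in X$ satisfies~\eqref{eq:c} for some $c\in\R$, and this $c$ is unique because $\n{U_\w(t)\,w}=\rho_t$. Therefore $\ell_\w(u):=c$ is linear in $u$, and it satisfies~\eqref{eq:l} and (i).

By~\eqref{eq:l}, the operators $U_\w(n)/\rho_n$ are pointwise bounded. The uniform boundedness principle yields the first estimate in (ii), and then $\ell_\w$ is bounded by~\eqref{eq:l}. By~\eqref{eq:c}, the same principle applies to the operators $e^{\gamma n}U_\w(n)/\rho_n$ on the Banach space $\ker\ell_\w$, and yields the second estimate.

It is enough to check (iii) for $u\in X^+$, where the absolute value in~\eqref{eq:l} can be omitted. Measurability is then clear, and
\[
\ell_{\theta_s\w}(U_\w(s)\,u)=\lim_{t\to\infty}\frac{\n{U_\w(t+s)\,u}}{\rho_{t+s}(\w)/\rho_s(\w)}=\rho_s(\w)\,\ell_\w(u). \qedhere
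\]
\end{proof}

\section{Growth rates and generalized exponential separation}\label{sec-sep}

We use Kingman's theorem in the following form (Walters~\cite[Theorem~10.1]{Wal}). If $T$ preserves $\PP$, and the measurable functions $f_n\colon\Omega\to[-\infty,\infty)$ satisfy $f_1^+\in L_1$ and $f_{n+m}\le f_n+f_m\circ T^n$, then $f_n/n$ converges a.e.\ to a $T$-invariant function with values in $[-\infty,\infty)$. The next lemma is its standard extension to continuous time. We include the proof because the definitions call for invariant sets.

\begin{lema}\label{lm:rates}
Let $r_t\colon\Omega_0\to[0,\infty)$, $t\ge0$, be measurable functions with
\begin{equation}\label{eq:r}
r_{t+s}(\w)\le r_t(\theta_s\w)\,r_s(\w),\qquad r_t(\w)\le\n{U_\w(t)} .
\end{equation}
Then there is a constant $\lambda(r)\in[-\infty,\infty)$ such that, on an invariant set of full measure,
\[
\lim_{t\to\infty}\frac{\ln r_t(\w)}t=\lim_{t\to\infty}\frac{\ln r_t(\theta_{-t}\w)}t=\lambda(r).
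\]
\end{lema}
\begin{proof}
Put $f_t=\ln r_t$. By~\eqref{eq:h}, $f_s(\w)$ and $f_{1-s}(\theta_s\w)$ are at most $h(\w)$ for $0\le s\le1$. Hence subadditivity gives, for $0\le s\le1\le t$ and $n\in\N$,
\begin{gather*}
f_{n+1}(\w)-h(\theta_n\w)\le f_{n+s}(\w)\le f_n(\w)+h(\theta_n\w),\\
f_{t+s}(\w)-h(\w)\le f_t(\theta_s\w)\le f_{t+s-1}(\theta_1\w)+h(\w).
\end{gather*}
By the theorems of Kingman and Birkhoff, there is a $\theta_1$-invariant set $\Omega'\subset\Omega_0$ of full measure on which $h$ is finite, $h(\theta_n\w)/n\to0$, and $f_n/n$ has a $\theta_1$-invariant limit. The first line shows that $\lim_{t\to\infty}f_t/t$ exists on $\Omega'$. The second shows that it exists on the invariant set $\bigcup_{s\in\R}\theta_s\Omega'$ and is constant along orbits. By ergodicity, one of its level sets has full measure.

The same argument applies to $f_t\circ\theta_{-t}$ over the reversed flow $(\theta_{-t})$, with $h\circ\theta_{-1}$ in place of $h$. The two constants agree because $f_n$ and $f_n\circ\theta_{-n}$ have the same distribution.
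\end{proof}

We can now prove the main result.

\begin{teor}\label{thm:main}
Let $\Phi$ be a measurable linear skew-product semiflow, over an ergodic flow on a complete probability space, on a separable Banach space $X$ with $\dim X\ge2$ and a normal reproducing cone. Assume {\rm(A1)}, {\rm(A2)} and {\rm(A3$'$)}. Then $\Phi$ has a family of generalized principal Floquet subspaces with exponent $\ltop$. If $\ltop>-\infty$, then $\Phi$ admits a generalized exponential separation of type~{\rm II}, and
\begin{equation}\label{eq:outside}
\lim_{t\to\infty}\frac{\ln\n{U_\w(t)\,u}}t=\ltop\quad\text{for all }\w\in\widetilde\Omega\text{ and }u\notin F_1(\w).
\end{equation}
\end{teor}
\begin{proof}
For $\w\in\Omega_0$ put
\[
E_1(\w)=\spanned\{w(\w)\},\qquad F_1(\w)=\ker\ell_\w,\qquad P(\w)\,u=u-\ell_\w(u)\,w(\w).
\]
By Propositions~\ref{prop:w} and~\ref{prop:l}, $X=E_1(\w)\oplus F_1(\w)$ is an invariant decomposition into closed subspaces, the projections $P(\w)$ are strongly measurable, and Definition~\ref{def:sep}(i) holds. It remains to establish the growth rates and the temperedness.

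\smallskip
Consider the four families
\[
\n{U_\w(t)},\qquad\rho_t(\w),\qquad m_t(\w):=\n{U_\w(t)|_{F_1(\w)}},\qquad\rho^*_t(\w):=\frac{\rho_t(\w)\,\n{\ell_\w}}{\n{\ell_{\theta_t\w}}} .
\]
They are measurable in $\w$ because $X$ is separable. For instance, if $(u_j)$ is dense in $X$, then $m_t(\w)=\sup_j\n{U_\w(t)P(\w)\,u_j}/\n{P(\w)\,u_j}$, with $0/0=0$. All four satisfy~\eqref{eq:r}; the bound $\rho_t^*(\w)\le\n{U_\w(t)}$ follows by taking norms in Proposition~\ref{prop:l}(iii). Let $\widetilde\Omega\subset\Omega_0$ be an invariant set of full measure on which Lemma~\ref{lm:rates} holds for all four.

\smallskip
Proposition~\ref{prop:l}(ii), at any one point of $\widetilde\Omega$, gives
\[
\lambda(\rho)=\ltop,\qquad\lambda(m)\le\ltop-\gamma\quad\text{for some }\gamma>0 .
\]
The equality proves (ii) and (iii) of Definition~\ref{def:floquet} with $\widetilde\lambda=\ltop$, and together with~\eqref{eq:l} it proves~\eqref{eq:outside}. Assume from now on that $\ltop>-\infty$. Then the inequality proves Definition~\ref{def:sep}(iii) with $\widetilde\sigma=\ltop-\lambda(m)\in(0,\infty]$.

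\smallskip
Finally, since $\lambda(\rho)$ is finite, the definition of $\rho^*$ and the two limits of Lemma~\ref{lm:rates} show that, for $\w\in\widetilde\Omega$,
\[
\lim_{t\to\infty}\frac{\ln\n{\ell_{\theta_t\w}}}t=\lambda(\rho)-\lambda(\rho^*),\qquad
\lim_{t\to\infty}\frac{\ln\n{\ell_{\theta_{-t}\w}}}t=\lambda(\rho^*)-\lambda(\rho).
\]
Both limits are nonnegative, because $\n{\ell_\w}\ge\ell_\w(w(\w))=1$ on $\Omega_0$. Hence both are zero. As $\dim X\ge2$, we have $1\le\n{P(\w)}\le2\,\n{\ell_\w}$, so the projections are tempered.
\end{proof}

The hypotheses of~\cite[Theorem~3.8]{KMNO} include those of Theorem~\ref{thm:main}, so that result follows in full. The same is true of the existence of a separation in the case of a separable dual (\cite[Theorem~4.6]{MNO}, restated as~\cite[Theorem~2.7]{KMNO}). The proof in~\cite{KMNO} also identifies the separation with the leading Oseledets splitting, and this can be recovered afterwards.

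\begin{coro}
In Theorem~{\rm\ref{thm:main}} let $\ltop>-\infty$. Suppose that $X=E(\w)\oplus F(\w)$ on an invariant set of full measure, where $E(\w)$ has a finite measurable basis and $U_\w(t)\,E(\w)=E(\theta_t\w)$. Suppose also that $\limsup_{t\to\infty}t^{-1}\ln\n{U_\w(t)\,u}$ equals $\ltop$ for nonzero $u\in E(\w)$ and is smaller for $u\in F(\w)$. Then $E(\w)=E_1(\w)$ and $F(\w)=F_1(\w)$ for $\PP$-a.e.\ $\w$.
\end{coro}
\begin{proof}
Both $F(\w)$ and $F_1(\w)$ consist exactly of the vectors for which this upper limit is less than $\ltop$, so they coincide. Hence $E(\w)$ is a line, spanned by $w(\w)+d(\w)$ with a unique $d(\w)\in F_1(\w)$, which is measurable in $\w$. By invariance and Definition~\ref{def:sep}(iii), $d(\theta_n\w)=U_\w(n)\,d(\w)/\rho_n(\w)\to0$ a.e. Since $\theta_n$ preserves $\PP$, it follows that $d=0$ a.e.
\end{proof}

\begin{nota}
By a change of time scale, time $1$ may be replaced by any $T>0$ in the assumptions and definitions. For cooperative irreducible systems $z'(t)=A(\theta_t\w)\,z(t)+B(\theta_t\w)\,z(t-1)$, conditions on the coefficients which ensure these assumptions and $\ltop>-\infty$ are given in~\cite[Sections~4 and~5]{KMNO}. Under those conditions, Theorem~\ref{thm:main} applies in the same way to $C([-1,0],\R^N)$ and to $\R^N\times L_p([-1,0],\R^N)$ for $1\le p<\infty$, whether or not $\OFP$ is a Lebesgue space. The example of absolutely continuous functions in~\cite{KMNO} has a cone which is not normal; it is deduced there from the continuous case, and we do not revisit it.
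\end{nota}

\end{document}
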